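\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\begin{document}

\begin{center}
{\Large\bf\boldmath $|V_{cb}|$ from the zero recoil sum rule\\ with one-loop power corrections}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The ${\cal O}(\alpha_s)$ coefficients of both dimension-five operators in the zero recoil sum rule for $B\to D^*$ are calculated for arbitrary $m_c/m_b$, with no expansion in the ratio of the energy cutoff to $m_c$. The chromomagnetic coefficient, known so far at tree level, grows by a factor of about three. The form factor decreases by $0.003$, an effect comparable to the non-BLM two-loop correction.
\end{abstract}

\section{Introduction}

The CKM parameter $|V_{cb}|$ is extracted from semileptonic $B$ decays in two ways. The inclusive method uses the total width. The exclusive one uses the $B\to D^*l\nu$ rate and the form factor ${\cal F}$ at zero recoil. The ${\cal O}(\alpha_s^2)$ corrections to both were reviewed in \cite{CM}.

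The inclusive width has since been computed to ${\cal O}(\alpha_s^3)$ \cite{FSS}, and its power corrections to ${\cal O}(\alpha_s)$ \cite{AEGN,AGN,MMP}. The form factor is obtained on the lattice \cite{lat}. The main continuum constraint on it is the zero recoil sum rule \cite{SUV}. There the unit operator is known to two loops \cite{Cz,CMU}, and the current renormalization $\eta_A$ to three loops for equal masses \cite{AC}. The most complete analysis \cite{GMU} adds the exact cutoff dependence of the unit operator at one loop and power corrections through $1/m^5$.

Radiative corrections to the power terms have remained incomplete. For the kinetic operator they were found in \cite{CMU}, in the limit of a small cutoff. For the chromomagnetic operator they were left open, and to our knowledge they have not been given since. The $1/m^2$ terms of the currents themselves were obtained at tree level \cite{FN} and with leading logarithms \cite{BO}.

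Here we complete the dimension-five part of the sum rule at one loop. We also obtain the ${\cal O}(\alpha_s/m^2)$ matching of the currents $\bar c\gamma^0b$ and $\bar c\vec\gamma\gamma_5b$ at zero recoil.

\section{Exclusive method}

Summing the transition probabilities of the axial current at $\vec q=0$ over excitation energies $M_B-M_{D^*}-q_0<\mu$, one has \cite{SUV}
\begin{equation}
I(\mu)\equiv{\cal F}^2+\sum|{\cal F}_{\rm exc}|^2
=\xi_A-\xi_\pi\frac{\mu_\pi^2}{m_c^2}-\xi_G\frac{\mu_G^2}{m_c^2}+\dots
\end{equation}
The dots denote operators of dimension six and higher. With $x=m_c/m_b$ the tree-level coefficients are
$$
\xi_\pi^{(0)}=\frac{3+2x+3x^2}{12},\qquad \xi_G^{(0)}=\frac{(1+x)(1-3x)}{12}.
$$
The second nearly vanishes for the physical masses, so it need not dominate its radiative correction.

Until Section 6 we use pole masses, dimensional regularization, and $\mu_G^2$ in the $\overline{\rm MS}$ scheme at a scale $\nu$. Let
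$$
\ell=\ln\frac{m_b}{m_c},\quad r=\frac{(1+x)\ell}{2(1-x)},\quad \bar m=\sqrt{m_bm_c},\quad y_0=1+\frac{\mu}{m_c}.
$$
Our result is
\begin{align}
\xi_\pi&=\xi_\pi^{(0)}+C_F\frac{\alpha_s}{\pi}\left[h_\pi-\int_1^{y_0}\!dy\left(w_\pi-\frac{2(1-x)^2}{3(y-1)}\right)-\frac{1-x}{2}\,w_0(y_0)\right],\label{xipi}\\
\xi_G&=\xi_G^{(0)}+C_F\frac{\alpha_s}{\pi}\left[h_F-\int_1^{y_0}\!dy\,w_F-\frac{1+3x}{6}\,w_0(y_0)\right]\nonumber\\
&\qquad+C_A\frac{\alpha_s}{\pi}\left[h_A-\int_1^{y_0}\!dy\left(w_A+\frac{3\xi_G^{(0)}}{2(y-1)}\right)\right].\label{xiG}
\end{align}
The terms which survive for $\mu\ll m_c$ are
\begin{align}
h_\pi&=-\frac23(1-x)^2\ln\frac{2\mu}{\bar m}+\frac{1+6x+x^2}{12}\,r-\frac{1+22x+x^2}{18},\nonumber\\
h_F&=\frac{3-14x-20x^2-26x^3+9x^4}{24(1-x)^2}\,\ell+\frac{3+7x+5x^2+9x^3}{12(1-x)},\label{h}\\
h_A&=\xi_G^{(0)}\left(r+\frac12\ln\frac{8\nu\mu^3}{\bar m^4}\right)+\frac{1+3x^2}{24}\,\ell-\frac{x(1+x)(r-1)}{3(1-x)}+\frac{7+26x-21x^2}{72}.\nonumber
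\end{align}
The spectral functions are rational, so the integrals are elementary:
\begin{align}
w_0&=\frac{(y^2-1)\,[3+2x+x^2(1+2y^2)]}{12y^3},\nonumber\\
w_\pi&=\frac{(2+x-xy)\,[(1-x)^2+2(1-xy)^2]}{9y^2(y-1)}\nonumber\\
&\quad+\frac{(y^2-1)\,[(1+x)^2+2(1-xy)^2]\,(6+3xy-x^2y^2)}{72y^5}\nonumber\\
&\quad-\frac{[3+2x+x^2(1+2y^2)]\,[2-2xy+x^2y^2(y^2-1)]}{24y^5},\label{wpi}\\
w_F&=\frac1{72y^4}\Big[12+22y+x(27y^2-20y-21)-x^2(10y^3+14y^2+16y+18)\nonumber\\
&\quad-x^3(34y^4+12y^3+17y^2+12y+15)+10x^4y(2y^4-y^2-1)\Big],\label{wF}\\
w_A&=-\xi_G^{(0)}\frac{2y+1}{y^2-1}+\frac1{36y^3}\Big[3(1+y+2y^2)+x(2+y-12y^2)\nonumber\\
&\quad-x^2(3+3y+8y^2)-3x^3y(1+2y^2)\Big].\label{wA}
\end{align}
Of these, $w_0$ is the known free quark spectrum \cite{GMU}.

To derive these formulas one needs the elastic $b\to c$ amplitude through $1/m^2$, soft gluon emission in $d=4-2\varepsilon$ dimensions, and the full gluon spectrum in four dimensions. The first two are the hard and soft regions in the sense of \cite{BS}.

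\section{Virtual corrections}

Wilson coefficients do not depend on the state. We therefore put the quark in a weak constant chromomagnetic field and use the external field technique \cite{NSVZ}. Let $P^\mu=iD^\mu=(P^0,\vec\pi)$ and $F^{\mu\nu}=[P^\mu,P^\nu]$. Define
$$
Q=\vec\sigma\vec\pi,\qquad Q^2=\pi^2+S,\qquad \langle\pi^2\rangle=\mu_\pi^2,\qquad\langle S\rangle=-\mu_G^2 .
$$
We work to second order in $\vec\pi$, with $F$ counted as second order. A hat means contraction with $\vec\sigma$.

We take $\gamma^0=\tau_3$, $\gamma^i=i\tau_2\sigma_i$, $\gamma_5=\tau_1$, with $d-1$ anticommuting matrices $\sigma_i$. An antisymmetrized product $X$ of $j$ of them obeys $\sigma_iX\sigma_i=(-1)^j(d-1-2j)X$. Both currents have the form $\Gamma=\tau_3s$. For the axial one $s=\sigma_\kappa$ and $\zeta\equiv1$. For the vector one $s=1$ and $\zeta\equiv-1$.

With $a=1/2m_c$ and $b=1/2m_b$, the initial spinor is $(1-b^2Q^2/2,\;bQ)\varphi$ and its energy is $E_b=m_b+bQ^2$. The same holds for the $c$ quark. The tree vertex is
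$$
T=s-\tfrac12a^2O_1-\tfrac12b^2O_2+abO_3,\qquad O_{1,2,3,4}=Q^2s,\ sQ^2,\ QsQ,\ \pi^2s .
$$

We represent functions of $P$ by their symmetrically ordered symbols. To first order in $F$ these multiply as $f_1f_2+\frac12F^{\mu\nu}\partial_\mu f_1\partial_\nu f_2$. In the background Feynman gauge the propagators are
$$
\frac{\slashed l+m_Q}{l^2-m_Q^2}+\frac{\{\slashed l+m_Q,S\}}{2(l^2-m_Q^2)^2},\qquad
\frac{g_{\mu\nu}}{k^2}-\frac{2F_{\mu\nu}}{k^4}.
$$
A factor $F$ on the inner quark line has the color weight $C'=C_F-C_A/2$. On the gluon line it has the weight $C_A/2$. The vertex correction is therefore
$$
\Lambda=C_F\Lambda_{\rm ab}+C_A(\Lambda_g-\tfrac12\Lambda_q).
$$
Here $\Lambda_{\rm ab}$ is the abelian vertex, while $\Lambda_q$ and $\Lambda_g$ contain the explicit $F$ terms of the quark and gluon lines. By the Ward identity, each external leg subtracts one half of the vector vertex at equal masses. We write $a_s=g_s^2\Gamma(1+\varepsilon)/(4\pi)^{2-\varepsilon}$.

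\subsection{Abelian part}

The Dirac equation gives
$$
\Lambda_{\rm ab}=-ig_s^2\int\frac{d^dk}{(2\pi)^dk^2}\,(2P^\mu+\gamma^\mu\slashed k)\frac1{{\cal D}_c}\Gamma\frac1{{\cal D}_b}(2P_\mu+\slashed k\gamma_\mu),
$$
with ${\cal D}_Q=k^2+2kP+P^2-m_Q^2-S$. In ${\cal D}_Q$ the term $S$ stands next to $\Gamma$. The term $P^2-m_Q^2$ equals $S$ placed next to the external spinor. Call their difference $\delta S_Q$.

Introduce Feynman parameters $u=1-\bar u$ and $t$, and put $m=um_c+\bar um_b$, $E=uE_c+\bar uE_b$, $p=(E,\vec\pi)$. Then
$$
\frac{\Lambda_{\rm ab}}{a_s}=\int\! du\,t\,dt\left[\frac{\gamma^\mu\gamma^\alpha\Gamma\gamma_\alpha\gamma_\mu}{2\varepsilon\,{\cal M}^{2\varepsilon}}-\frac{(2P_c^\mu-t\gamma^\mu\slashed p)\Gamma(2P_{b\mu}-t\slashed p\gamma_\mu)}{{\cal M}^{2+2\varepsilon}}\right],
$$
where ${\cal M}^2=t^2p^2-t(u\,\delta S_c+\bar u\,\delta S_b)$. The factors $\vec\pi$ in $p$ are symmetrized and stand between $P_c$ and $P_b$. Inserting the spinors and integrating over $t$, we get
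\begin{align*}
\frac{\Lambda_{\rm ab}}{a_s}&=\int_0^1\!\frac{du}{(p^2)^\varepsilon}\left[\frac{1-\varepsilon}{\varepsilon}T+\frac{2(E_cE_b-\pi^2)T/\varepsilon+2N_1-\zeta N_2}{p^2}-\frac{2\zeta\{s,S\}}{m^2}\right],\\
N_1&=[E(E_c+E_b)-2\pi^2]T+\{s,S\}\\
&\quad+(m_b-m_c)[uaO_1-\bar ubO_2+(ub-\bar ua)O_3],\\
N_2&=E^2T+O_3+\tfrac12\zeta\{s,S\}-m[aO_1+bO_2+(a+b)O_3].
\end{align*}
The last term of the integrand comes from $\delta S$. We expand using $(E_c-m_c)T=aO_1$, $(E_b-m_b)T=bO_2$ and $\{s,S\}=O_1+O_2-2O_4$. For $s=1$ and equal masses this gives
$$
\Lambda_{\rm ab}=a_s\left(3/\varepsilon+4-6\ln m+3S/m^2\right),
$$
which fixes the abelian leg factors.

\subsection{Non-abelian part}

In $\Lambda_g$ and $\Lambda_q$ we may set $\vec\pi=0$ and keep only the upper spinor components. Let $D_Q=k^2+2m_Qk_0$ and $\sigma_is\sigma_i=h_ss$. The gluon term is
\begin{align*}
\Lambda_g&=-ig_s^2\zeta\{s,S\}\int\!\frac{d^dk}{(2\pi)^d}\,\frac{k_0^2+h_s\vec k^2/(d-1)}{k^4D_cD_b}\\
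&=-a_s\zeta\{s,S\}\frac{1+2\varepsilon+h_s}{4\varepsilon(1-2\varepsilon)}\int_0^1\!\frac{du}{m^{2+2\varepsilon}} .
\end{align*}
The quark term collects $S$ from each propagator and $F$ from their product. With $Y_\pm=(\hat kS\pm S\hat k)/2$ it reads
\begin{align*}
\Lambda_q&=-ig_s^2\!\int\!\frac{d^dk}{(2\pi)^dk^2}\left[\frac{4m_bm_c+2(m_b+m_c)k_0}{D_cD_b}\left(\frac{Ss}{D_c}+\frac{sS}{D_b}\right)+V-\sigma_iV\sigma_i\right],\\
V&=\frac{k_0^2Ss+Y_+s\hat k+\hat ksY_-}{D_c^2D_b}+\frac{k_0^2sS+\hat ksY_+-Y_-s\hat k}{D_cD_b^2}-\frac{\zeta\{s,S\}}{2D_cD_b}.
\end{align*}
After the loop integration,
\begin{align*}
\frac{\Lambda_q}{a_s}=\int_0^1\!du\bigg\{&(uSs+\bar usS)\left[\frac{(1+\varepsilon)(m_b+m_c)}{\varepsilon\,m^{3+2\varepsilon}}-\frac{4m_bm_c}{m^4}\right]\\
&+\{s,S\}\left[\frac{1+\varepsilon}{2\varepsilon\,m^{2+2\varepsilon}}+\frac{1-\zeta}{m^2}\right]\bigg\}.
\end{align*}
The leg factors follow from the vector case at equal masses, where $\Lambda_g-\Lambda_q/2=a_sS\,m^{-2-2\varepsilon}(1/\varepsilon+5)/2$.

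\subsection{The currents}

Integrating over $u$ and adding the legs, we find the bare matched current
\begin{equation}
J=\eta\,T+a_sC_F\sum_{i=1}^4c_iO_i+a_sC_A\,(c_5\,Ss+c_6\,sS).
\label{J}
\end{equation}
Here $\eta=1+a_sC_F(6r-7-\zeta)$ is the familiar $\eta_{A,V}$. With $L=1/\varepsilon-2\ln\bar m$,
\begin{align*}
c_1&=-8a^2-12a^2\frac{dr}{d\ell}+(6-8\zeta)ab-\frac{(2-\zeta)a\ell}{m_b-m_c},\qquad c_3=4(2-\zeta)ab(1-r),\\
c_4&=\tfrac83(a-b)^2L+\tfrac{16}3r(a^2-4ab+b^2)+\tfrac{98}9(a^2+b^2)+(\tfrac89+12\zeta)ab .
\end{align*}
For the axial current
$$
c_5=-2a(a+b)(L+r)-a^2\ell+\frac{2ab(a+b)(r-1)}{a-b}-\tfrac73a^2-\tfrac53ab .
$$
The coefficients $c_2$ and $c_6$ follow from $c_1$ and $c_5$ by $m_b\leftrightarrow m_c$. For the vector current only the sum enters,
$$
c_5+c_6=-2(a-b)^2L-4r(a^2-4ab+b^2)-\tfrac73(a^2+b^2)-\tfrac{10}3ab .
$$

The elastic contribution to $I$ is $J^\dagger J$ averaged over $\kappa=1,2,3$:
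\begin{align}
I_{\rm el}&=\eta_A^2\left[1-\frac{\xi_\pi^{(0)}\pi^2-\xi_G^{(0)}S}{m_c^2}\right]+2a_sC_A\left(c_6-\frac{c_5}3\right)S\nonumber\\
&\quad+2a_sC_F\left[\left(c_1+c_2-\frac{c_3}3+c_4\right)\pi^2+\left(c_2-\frac{c_1+c_3}3\right)S\right].
\label{el}
\end{align}

\section{Real radiation}

Let $K$ be the covariant momentum of the emitted gluon, with $[K_i,K_j]=F_{ij}$ in the adjoint representation. We use the gauge $A_0=\vec K\vec A=0$. The squared gluon energy is the operator $\Omega^2_{ij}=\vec K^2\delta_{ij}+2F_{ij}$, which obeys $\Omega^2_{ij}K_j=K_i\vec K^2$. The sum over physical modes with a weight $W(\omega^2)$ is therefore
\begin{equation}
{\cal P}_{ij}=W(\Omega^2)_{ij}-K_i\frac{W(\vec K^2)}{\vec K^2}K_j .
\label{P}
\end{equation}

\subsection{Soft gluons}

For $\omega\ll m_c$ the gluon couples through $aQ^2$ or $bQ^2$. The amplitude is $(a\Theta s-bs\Theta)/\omega$, where
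$$
\Theta=\{Q,\hat A\}=2\vec A\vec\pi+\Phi,\qquad \Phi=\sigma_{ij}K_iA_j,\qquad \sigma_{ij}=\tfrac12[\sigma_i,\sigma_j].
$$
We take $W=\theta(\mu-\omega)/2\omega^3$ and need a single integral,
$$
J_0=g_s^2\int\!\frac{d^{d-1}k}{(2\pi)^{d-1}}\,W=-2a_s\left(\frac1\varepsilon+2-2\ln2\mu\right).
$$
The square of $2\vec A\vec\pi$ gives $4C_F(a-b)^2J_0\pi^2(d-2)/(d-1)$. Its interference with $\Phi$ is odd in $\vec k$ and drops out.

In the square of $\Phi$ the second term of (\ref{P}) is ${\cal O}(F^2)$. For the first term, the product rule and an integration by parts give, at first order in $F$,
$$
K_iW(\Omega^2)_{jn}K_l\to-(\tfrac12F_{il}\delta_{jn}+F_{jn}\delta_{il})W .
$$
Hence $\Phi\otimes\Phi=\frac34C_AJ_0F_{il}\,\sigma_{ij}\otimes\sigma_{lj}$. Inserting $s$ and averaging over $\kappa$, we obtain the probability
$$
-\tfrac32C_AJ_0S\left[(d-3)(b^2-a^2/3)-\tfrac23(d-5)ab\right].
$$
Altogether the dimension-five terms are
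\begin{align}
I_{\rm soft}&=-\frac{16}3a_sC_F(a-b)^2\left(\frac1\varepsilon+\frac53-2\ln2\mu\right)\pi^2\nonumber\\
&\quad+a_sC_A\left[8ab-\frac{3\xi_G^{(0)}}{m_c^2}\left(\frac1\varepsilon-2\ln2\mu\right)\right]S .
\label{soft}
\end{align}

In the sum of (\ref{el}) and (\ref{soft}) the pole multiplying $\pi^2$ cancels. The remaining pole, $a_sC_A\xi_G^{(0)}S/\varepsilon m_c^2$, is removed by the known renormalization of the chromomagnetic operator, $S(\nu)=(1+C_A\alpha_s/4\pi\varepsilon)S$. The finite parts are the functions (\ref{h}).

\subsection{The full spectrum}

Put $M=m_b-q_0=ym_c$ and $U=M^2-m_c^2$. The functions $w$ are defined by
\begin{equation}
\frac{dI}{dy}=\frac{\alpha_s}{\pi}\left[C_Fw_0+C_Fw_\pi\frac{\mu_\pi^2}{m_c^2}+(C_Fw_F+C_Aw_A)\frac{\mu_G^2}{m_c^2}\right].
\label{dI}
\end{equation}

As in \cite{CMU}, we find $w_\pi$ from a free quark with momentum $\vec p$. At $\vec q=0$ the sum over $\kappa$ is the contraction with $-g_{\mu\nu}+q_\mu q_\nu/q_0^2$. The tree amplitudes for $b\to cg$ then give
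$$
\frac{dI}{dM}=C_F\frac{\alpha_s}{\pi}\,\frac{M_X^2-m_c^2}{24E_bM_X^2}\left\langle{\cal T}{\cal J}+4\Big(v+\frac1v\Big)+\frac{2(m_b+m_c)^2}{q_0^2}\,\frac{(v-1)^2}{v}\right\rangle ,
$$
where $v=p_bk/p_ck$ and
$$
{\cal T}=\frac{[(m_b+m_c)^2-q_0^2]\,[(m_b-m_c)^2+2q_0^2]}{q_0^2},\qquad
{\cal J}=-\left(\frac{p_c}{p_ck}-\frac{p_b}{p_bk}\right)^2 .
$$
The brackets denote the angular average in the $cg$ rest frame. To order $\vec p^{\,2}$,
$$
M_X^2=M^2-\frac{q_0\vec p^{\,2}}{m_b},\quad
v=\frac{m_b^2+M_X^2-q_0^2-2q_0|\vec p|\cos\theta}{2M_X^2},\quad
\langle{\cal J}\rangle=\frac{8q_0^2\vec p^{\,2}}{3m_b^2U^2}.
$$
The expansion yields $w_0$ and (\ref{wpi}).

One more state determines $w_F$ and $w_A$. We choose the lowest Landau level, $Q\varphi=0$, which is the analogue of Uraltsev's BPS limit \cite{BPS}. There $\pi^2=-S\equiv G$, the initial spinor is $(\varphi,0)$, and $E_b=m_b$. Let $Q'$ and $S'$ refer to the quark after the emission. The two diagrams produce
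$$
\Psi=\hat A\binom{\chi_2}{\chi_1}+s\,g(Q'^2)\binom{Q'}{-\omega}\hat A\varphi ,
$$
$$
\chi_1=\frac{M+m_c}{U-Q^2}\,s\varphi,\qquad \chi_2=\frac{Qs\varphi}{U},\qquad g(z)=\frac1{\omega^2-2m_b\omega-z}.
$$
With $e_\pm=M-\omega\pm m_c$ and $\delta(z)\equiv\delta(e_+e_--z)$, the probability is
$$
\Psi^\dagger\begin{pmatrix}e_+&Q'\\Q'&e_-\end{pmatrix}\delta(Q'^2)\,\Psi .
$$
After the mode sum we write it as
$$
\frac{dI}{dM}=\frac{\alpha_s}{\pi}\int\omega\,d\omega\,(X_{cc}+X_{bb}+X_{cb}).
$$
The three terms are emission from $c$, emission from $b$, and their interference.

Now $W=\delta(\omega^2-z)$ with $z=\vec k^2$. The symbol of (\ref{P}) is
\begin{equation}
{\cal P}_{ij}=(\delta_{ij}-n_in_j)W+F^\perp_{ij}\Big(W'+\frac W{2z}\Big)+F^\parallel_{ij}\Big(2W'-\frac W{2z}\Big).
\label{Psym}
\end{equation}
Here $\parallel$ and $\perp$ denote the components of the chromomagnetic field along and across $\vec n=\vec k/|\vec k|$. A prime on a function of $z$ denotes $d/dz$, taken before setting $z=\omega^2$. We expand the quark momentum $\vec l=\vec\pi-\vec k$, average over $\vec n$ and integrate $W'$ by parts. With ${\sf D}f=f'+\frac23\omega^2f''$ this gives
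\begin{align*}
\hat Af(Q'^2)\hat A&\to[f]_S\equiv2C_F(f+G\,{\sf D}f)-\tfrac23C_FSf'-C_AS\Big(f'+\frac f{2\omega^2}\Big),\\
\hat AQ'f(Q'^2)\hat A&\to-\tfrac23C_F(f+2\omega^2f')\,Q .
\end{align*}

In the state $s\varphi$, averaged over $\kappa$, one has $S=G/3$ and $Q^2=4G/3$. Therefore
$$
X_{cc}=\frac{e_-}{(M-m_c)^2}\left([\delta]_{G/3}+\frac{16C_FG}{3U}\delta\right)-\frac{16C_FG\,(\delta+2\omega^2\delta')}{9U(M-m_c)}+\frac{8C_FG\,e_+}{3U^2}\delta .
$$
In $X_{bb}$ the average over $\kappa$ replaces $s\delta s$ by $\delta-\frac43S'\delta'$, and $sQ'\delta s$ by $-\frac13Q'\delta+\frac23\{Q',S'\}\delta'$. It follows that
$$
X_{bb}=\Big[g^2\delta\,\big((e_++\tfrac23\omega)z+\omega^2e_-\big)\Big]_{-G}-\tfrac{16}9C'G\,\omega^2Mg^2\delta' .
$$

In the interference, $\chi_1$ multiplies $\delta\,(Q'sQ'-\omega e_-s)\,g$ and $\chi_2$ multiplies $\delta\,(e_+sQ'-\omega Q's)\,g$. The explicit field terms in the symbols are
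\begin{align*}
\delta\,s\,g:&\quad Ss\,\delta'g+sS\,\delta g',\\
\delta\,Q'sQ'g:&\quad\omega^2\hat n(S_\parallel s-sS_\perp)\hat n\,\delta'g+\omega^2(S_\parallel s-\hat nS_\perp s\hat n)\,\delta g'-\tfrac12\{s,S\}\,\delta g .
\end{align*}
The contraction $X\to\frac13\sigma_\kappa\sigma_iX\sigma_j(\delta_{ij}-n_in_j)$ is unchanged by $X\to\hat nX\hat n$. After the angular average it gives
$$
s\to-\tfrac23,\quad \hat ls\hat l\to-\tfrac23\vec l^{\,2}+\tfrac89\pi^2,\quad S_\parallel s,\ sS_\parallel\to\tfrac29S,\quad S_\perp s\to\tfrac89S,\quad sS_\perp\to0 .
$$
The $F$ terms of (\ref{Psym}) give instead $s\to-\frac13C_AS(\frac43W'+W/6z)$ and $\hat ls\hat l\to\frac16C_ASW$. For the $\chi_2$ term one uses $i(\vec\pi\times\vec\sigma)_\kappa\varphi=-\pi_\kappa\varphi$ and $\frac13\sigma_\kappa Q\pi_\kappa\to\frac23G$. With $f=g\delta$ and $\tilde f=(z-\omega e_-)f$ we obtain
\begin{align*}
X_{cb}=\frac2{M-m_c}\bigg\{&-\frac23C_F\Big[\Big(1+\frac{4G}{3U}\Big)\tilde f+G\,{\sf D}\tilde f\Big]+\frac89C_FGf\\
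&-\frac29C'G\big[\omega(\omega-5e_-)g\delta'-\omega(3\omega+e_-)g^2\delta-3f\big]\\
&-C_AG\Big[\frac f6-\frac{\omega e_-}3\Big(\frac43f'+\frac f{2\omega^2}\Big)\Big]\bigg\}\\
+\frac{8C_FG}{9U}\Big[&3(e_+-\omega)\big(f+\tfrac23\omega^2f'\big)+(e_++\omega)f\Big].
\end{align*}

At $z=\omega^2$ one has $g=-b/\omega$, $g'=g^2$ and $\delta=\delta(U-2M\omega)$. For any function $H(\omega)$,
$$
\int d\omega\,H\,(\delta,\ \delta',\ \delta'')=\left(\frac H{2M},\ -\frac{\partial_\omega H}{4M^2},\ \frac{\partial_\omega^2H}{8M^3}\right)_{\omega=U/2M}.
$$
The terms without $G$ reproduce $w_0$. The $C_FG$ terms give $w_\pi+w_F$, and hence (\ref{wF}). The $C_AG$ terms give (\ref{wA}). The poles of $w_\pi$ and $w_A$ at $y=1$ are already included in (\ref{soft}) and must be subtracted.

Finally, the cutoff $\mu$ is measured from the hadronic threshold. By the heavy quark mass formula it corresponds to
$$
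M-m_c=\mu+a(\mu_\pi^2+\mu_G^2/3)-b(\mu_\pi^2-\mu_G^2).
$$
This shift of the upper limit produces the $w_0(y_0)$ terms and completes the derivation of (\ref{xipi}) and (\ref{xiG}).

\section{Comparison with inclusive calculations}

The inclusive structure functions of \cite{AGN}, obtained by a different method, provide a test. They refer to the $V-A$ current. At $\vec q=0$ their $W_1$ is the sum of the axial spectrum and the spatial vector spectrum, and the latter follows from the former by $m_c\to-m_c$. Thus $W_1$ fixes the even part of $dI/dM$, but not the odd part needed in the sum rule.

The $C_A$ term agrees identically with (\ref{wA}). We compared the $C_F$ term at $m_b=1$, $m_c=0.3$, $M=0.5$. Both expressions give $5.2147\,C_F\alpha_s\mu_G^2/\pi$.

The delta-function terms of $W_1$ test $h_F$ and $h_A$ once the vector sum rule is added. Its $C_F$ part is given in \cite{CMU}. Its $C_A$ part follows from the antisymmetric term of (\ref{P}), which multiplies the tree-level $\mu_G^2$ by $1+(C_A\alpha_s/2\pi)[\ln(\nu/2\mu)-1]$. For $h_A$ the agreement is again identical in $x$. For $h_F$ we compared at $x=1/2$, where both sides equal $-0.2806\,C_F\alpha_s\mu_G^2/\pi m_b^2$. These two constants could therefore also have been inferred by combining the earlier results in this way.

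The function $h_\pi$ agrees with Eq.~(21) in the arXiv version of \cite{CMU} except for the overall sign. Two arguments confirm the sign in (\ref{h}). First, $I$ must grow with $\mu$. Second, for equal masses and $\mu\to0$ Lorentz invariance requires $\xi_\pi=\eta_A^2\xi_\pi^{(0)}$, that is $h_\pi=-2/3$. The sign also enters the two-loop $\xi_A$ of \cite{CMU}, which increases by $2h_\pi(C_F\alpha_s\mu/\pi m_c)^2$. This is about $5\cdot10^{-4}$ for the parameters below, and we neglect it.

\section{Numerical results}

We adopt the parameters of \cite{GMU}: $m_c=1.2$~GeV, $m_b=4.6$~GeV, $\mu=0.75$~GeV, $\mu_\pi^2=0.4~{\rm GeV}^2$, $\mu_G^2=0.3~{\rm GeV}^2$ and $\alpha_s=0.3$. We set $\nu=m_b$.

These are kinetic masses \cite{kin}, so in the tree-level power terms we substitute
$$
m_Q^{\rm pole}=m_Q+C_F\frac{\alpha_s}{\pi}\left(\frac43\mu+\frac{\mu^2}{2m_Q}\right).
$$
The perturbative subtractions in $\mu_\pi^2$ and in the Darwin term are part of $\xi_A$. The spin-dependent operators are kept in the $\overline{\rm MS}$ scheme. The coefficients of $\alpha_s/\pi$ are then:

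\begin{center}
\begin{tabular}{lrrr}
 & $\xi_\pi$: $C_F$ & $\xi_G$: $C_F$ & $\xi_G$: $C_A$\\ \hline
$h_\pi,\ h_F,\ h_A$ & $0.037$ & $0.351$ & $0.236$\\
integrals of $w$ & $0.422$ & $-0.105$ & $-0.087$\\
threshold shift & $-0.047$ & $-0.037$ & $0$\\
kinetic masses & $-0.577$ & $-0.109$ & $0$\\ \hline
sum & $-0.165$ & $0.100$ & $0.149$
\end{tabular}
\end{center}

Thus $\xi_\pi$ changes from $0.310$ to $0.289$, and $\xi_G$ from $0.023$ to $0.078$. The $1/m^2$ correction to the sum rule grows from $0.091$ to $0.097$. The first line of the table alone would give an increase of $0.025$ rather than $0.006$, so the dependence on $\mu/m_c$ cannot be dropped.

With $\sqrt{\xi_A}=0.98$ and the $1/m^3$ correction $0.028$ of \cite{GMU}, the central value of the bound ${\cal F}\le\sqrt I$, truncated at $1/m^3$, moves from $0.917$ to $0.914$. For a fixed inelastic contribution we find
\begin{equation}
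\delta{\cal F}\simeq-0.003,\qquad \delta|V_{cb}|/|V_{cb}|\simeq+0.4\% .
\end{equation}
For comparison, the non-BLM two-loop term shifts $\sqrt{\xi_A}$ by $-0.004$ \cite{GMU}.

\section{Conclusions}

All ${\cal O}(\alpha_s)$ corrections to the zero recoil axial sum rule are now known through operators of dimension five, with their full dependence on the quark masses and on the cutoff. The chromomagnetic coefficient is dominated by its one-loop term. In the kinetic scheme the individual contributions largely cancel, and the net change of the form factor is below half a percent.

We have not computed the radiative corrections to the dimension-six operators. Together with higher powers of $1/m_c$ and the sum over excited states, they now limit the method. The present result removes one source of uncertainty, but it does not bring the sum rule to the precision of the lattice or inclusive determinations of $|V_{cb}|$.

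\end{document}
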